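\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
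\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ol}{\overline}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Test functions at $p$ and theta lifts of finite slope families}
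\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct theta lifts of $p$-adic families on totally definite orthogonal and unitary groups, with no restriction on the prime, the base field or the ranks. The lift preserves $\bU_p$-eigenvalues, interpolates classical theta lifts of vector-valued weight, and takes finite slope families to overconvergent families. We also show that the test functions at $p$ detect the non-vanishing of the classical lift. In particular, for $n\geq m$ every Hida or Coleman eigenfamily on a definite $\SO(2m)$ split at $p$ has a non-zero lift to $\Sp(2n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Explicit $p$-adic families of automorphic forms are a basic source of congruences and of $p$-adic $L$-functions. The first families of theta lifts to be used in this way were the CM families on $\GL_2$ \cite{HT}. Such families are now known for several other small dual pairs. The Shintani lift was interpolated by Stevens \cite{St} in the ordinary case and by Park \cite{Pa} in finite slope, unitary groups of small rank are treated in \cite{Lee,Iu}, and families of Yoshida lifts are studied in \cite{HP}.

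In arbitrary rank the closest work is that of Liu \cite{Liu}, who lifts Hida families from a definite orthogonal or unitary group of degree $2m$, split at $p$, to $\Sp(2n)$ or $\UU(n,n)$ with $n\geq m$. The main theorem there assumes that $p$ is odd and unramified. It also assumes that the base field is $\bQ$ in the orthogonal case, and that $n=m$ and the places above $p$ split in the unitary case. It identifies the specializations at weights of finite order, and it leaves open whether the family constructed is non-zero. Here we remove these hypotheses, allow finite slope and algebraic weights, and prove overconvergence and non-vanishing.

Let $p$ be any prime, $F$ a totally real field, and $K$ either $F$ or a CM quadratic extension of $F$. Let $W$ be a totally positive definite symmetric or Hermitian space over $K$ of dimension $d$, with isometry group $H$. Let $G$ be $\Sp(2n)$ (or its metaplectic cover) or $\UU(n,n)$ accordingly, with $n\geq1$ arbitrary. Write $K_p=K\otimes\bQ_p=\prod_{w\mid p}K_w$, with maximal order $\cO$, and choose a decomposition
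\[
W_p=I\oplus W_0\oplus I',\qquad I=K_p^r:=\prod\nolimits_w K_w^{r_w},\qquad r_w\leq n,
\]
where $I,I'$ are totally isotropic and in duality. If $2n\geq d$ one can always make $W_0$ anisotropic. For $X\in W_p^n$ let $Y(X)$ be the left $r\times r$ block of the projection of $X$ to $I^n$. Given a character $\kappa$ of the diagonal torus $T^\circ$ of $\GL_r(\cO)$, put
\[
\phi_\kappa(X)=\one_{L^n}(X)\,f_\kappa(Y(X)).
\]
Here $L$ is a lattice adapted to the decomposition, and $f_\kappa$ is the function on the big cell of $\GL_r(\cO)$ with $f_\kappa(\bar v t v)=\kappa(t)$. For $W_0=0$, all $r_w=m$ and $\kappa$ of finite order, this is the test function introduced in \cite{Liu}.

\begin{thm}\label{thm:A}
\begin{enumerate}
\item The normalized $\bU_p$-operators of \S\ref{sec:Up} satisfy $U^H_t\phi_\kappa=U^G_{t,c}\phi_\kappa$.
\item Suppose that $W_0$ is anisotropic. Let $\mu=(\mu_{w,j})$ be a smooth character of the diagonal torus of $\GL_r(K_p)$ with $\mu_{w,j}\neq|\cdot|_w^{n+1-j}$ for all $w,j$, and put $\chi=\mu|_{T^\circ}$. Then $\phi_\chi$ generates, under $G(\bQ_p)$, the $\mu$-coinvariants of the Weil representation for the minimal parabolic subgroup of $H(\bQ_p)$.
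\end{enumerate}
\end{thm}

These are Theorems~\ref{thm:equiv} and~\ref{thm:gen}. Part (1) extends \cite[Theorem~2.5.1]{Liu} to all $p$, all $W_p$ and all $r$, by a different proof. Part (2) has no counterpart there.

Now let $A$ be either a complete noetherian local ring, as for Hida families, or an affinoid algebra, as for Coleman families. A \emph{family} $\Phi$ on $H$ of weight $\kappa:T^\circ\to A^\times$ is a continuous functional on the $p$-adic automorphic forms of weight $\kappa$. It is an \emph{eigenfamily} if the $\bU_p$-operators act on it by units of $A$. A point $\lambda:A\to\ol\bQ_p$ is \emph{classical} if $\lambda\kappa(t)=\chi(t)t^k$, with $\chi$ of finite order and $k$ dominant and non-negative. At such a point $\Phi$ specializes to automorphic forms $\varphi_{\lambda,J}$, which generate a representation $\pi_\lambda$. See \S\ref{sec:famH} for the details.

\begin{thm}\label{thm:B}
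To every family $\Phi$ on $H$ and every Schwartz function $\phi^p$ away from $p$, with values in $\bZ$ and fixed by the tame level of $\Phi$, there is attached a $p$-adic family $\Theta(\Phi,\phi^p)$ on $G$, of weight $\kappa$ shifted by $d/2$, with the following properties.
\begin{enumerate}
\item $U^G_{t,c}\Theta(\Phi,\phi^p)=\Theta(U^H_t\Phi,\phi^p)$. In particular, ordinary families lift to ordinary families and finite slope families to finite slope families.
\item At every classical point $\lambda$ it specializes to the classical theta lift
\[
\theta\big(\phi^p\otimes\phi_\chi\otimes P_k\phi^{\cG},\varphi_{\lambda,J}\big),
\]
where $\phi^{\cG}$ is the Gaussian and $P_k$ is the pluriharmonic polynomial \eqref{eq:Pk}.
\item If $A$ is affinoid, then $\Theta(\Phi,\phi^p)$ is overconvergent.
\end{enumerate}
\end{thm}

Families on $G$ are functions on an Igusa tower; the precise definitions, including those for ramified $p$ and for half-integral weight, are in \S\ref{sec:Igusa}. The next theorem concerns classical points which are \emph{non-exceptional} (\S\ref{sec:nonvan}). This condition holds as soon as all entries of $k$ are large or all components of $\chi$ are non-trivial. We call $k$ \emph{regular} if it is strictly dominant with positive entries.

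\begin{thm}\label{thm:C}
Suppose that $W_0$ is anisotropic, that $\Phi$ is an eigenfamily, and that $\lambda$ is a non-exceptional classical point.
\begin{enumerate}
\item $\lambda(\Theta(\Phi,\phi^p))\neq0$ for some $\phi^p$ if and only if $\pi_\lambda$ has a non-zero theta lift to $G$.
\item Let $k$ be regular. Suppose that $2n>d$, or that $K=F$, $2n=d$ and $W$ is quasi-split at some place above $p$. Then the conditions in (1) hold if and only if some irreducible constituent of $\pi_\lambda$ has non-zero local theta lifts at all finite places.
\end{enumerate}
\end{thm}

For the quadratic spaces of \cite{Liu}, the local conditions disappear on the special orthogonal group.

\begin{thm}\label{thm:D}
Let $K=F$, $d=2m$, $W_0=0$ and $n\geq m$, and take $H=\SO(W)$. Let $A$ be a domain, finite and torsion-free over a component of the Iwasawa algebra of $T^\circ$, or over the ring of a closed polydisc of full dimension in the weight space centered at a locally algebraic weight. Then every non-zero eigenfamily $\Phi$ over $A$ satisfies $\Theta(\Phi,\phi^p)\neq0$ for some $\phi^p$.
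\end{thm}

The range $n\geq m$ is optimal, since for $n<m$ forms of regular weight have no archimedean lift \cite{KV}. For $n\geq d$ we also prove that the lift of a primitive Hida eigenfamily is primitive (Proposition~\ref{prop:prim}). We do not prove primitivity for $n<d$.

As in \cite{St,Liu}, the lift is first defined through its Fourier coefficients. We then observe that it is a finite sum of theta series whose coefficient at $p$ is a continuous function. In the affinoid case this function is locally analytic and pluriharmonic. Its Taylor expansion writes the theta series as a geometrically convergent sum of classical forms of one level and growing weight, and a non-archimedean Bernstein--Walsh inequality shows that the sum converges beyond the ordinary locus. No Hida theory for $G$ is used. The non-vanishing results combine Theorem~\ref{thm:A}(2) with the Rallis inner product formula \cite{GQT}.

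\section{Test functions at $p$: equivariance and non-vanishing}

\subsection{The setting and notation}
In this section $F_p$ is a finite product of finite extensions of $\bQ_p$, and $K_p=\prod_wK_w$ is $F_p$ or an \'etale quadratic $F_p$-algebra. We write $a\mapsto\bar a$ for its involution and $\cO$ for its maximal order. Fix a character $\psi$ of $F_p$, non-trivial on each factor, and let $\fa$ be the largest fractional ideal in its kernel.

Let $W_p$ be a free $K_p$-module of rank $d$ with a non-degenerate symmetric or Hermitian form $\langle\,,\rangle$, linear in the second variable. Put
\[
Q(x)=\tfrac12\langle x,x\rangle,\qquad (x,y)=Q(x+y)-Q(x)-Q(y).
\]
A finitely generated $\cO$-submodule $M\subset W_p$ is \emph{integral} if $Q(M)\subset\fa$. For $X=(x_1,\dots,x_n)\in W_p^n=\Hom(K_p^n,W_p)$ we put $M_X=X\cO^n$ and $Q(X)=\frac12(\langle x_i,x_j\rangle)\in\Her_n(K_p)$.

Fix $W_p=I\oplus W_0\oplus I'$, with $I,I'$ totally isotropic and in perfect duality and $W_0=(I\oplus I')^\perp$. Identify $I$ with $K_p^r=\prod_wK_w^{r_w}$, and assume $r_w\leq n$. Symbols such as $\cO^r$ and $\GL_r(K_p)$ are read factor by factor. Two conjugate factors may have different $r_w$. Let $\ell:W_p\to I$ and $\pr_0:W_p\to W_0$ be the projections. Fix an integral lattice $L_0\subset W_0$ and put
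\[
L=\cO^r\oplus L_0\oplus L',\qquad L'=\{y\in I':(y,\cO^r)\subset\fa\}.
\]
If $W_0$ is anisotropic, we always take for $L_0$ the lattice $\{x\in W_0:Q(x)\in\fa\}$.

Inside the isometry group $H_p$ of $W_p$, let $N$ be the subgroup acting trivially on $I'$, on $\ker\ell/I'$ and on $W_p/\ker\ell$. Let $H_0$ be the group of isometries of $L_0$. For $a\in\GL_r(K_p)$ let $[a]\in H_p$ act by $a$ on $I$, trivially on $W_0$, and contragrediently on $I'$. Let $T,U,\bar U$ be the diagonal, upper unipotent and lower unipotent subgroups of $\GL_r(K_p)$, and put
\[
U_H=N[\bar U],\qquad \cU=\left\{\smat{v&z\\0&1}\in\GL_n(K_p):v\in U\right\}.
\]
A superscript $\circ$ denotes the stabilizer of $L$ in a subgroup of $H_p$, and the stabilizer of the standard lattice in a group of matrices.

\subsection{Two models of the Weil representation}\label{sec:Weil}
Let $G_p\subset\GL_{2n}(K_p)$ be the isometry group of $\smat{0&1_n\\-1_n&0}$, replaced by its metaplectic cover if $K_p=F_p$ and $d$ is odd. Write $\gamma^*={}^t\bar\gamma$, $\mathbf m(\gamma)=\diag(\gamma,\gamma^{*-1})$ and $\mathbf n(b)=\smat{1&b\\0&1}$. The Weil representation on the Schwartz space $\cS(W_p^n)$ satisfies
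\begin{gather*}
\omega(h)\phi(X)=\phi(h^{-1}X),\qquad
\omega(\mathbf m(\gamma))\phi(X)=\nu(\gamma)\phi(X\gamma),\\
\omega(\mathbf n(b))\phi(X)=\psi(\tr bQ(X))\phi(X),
\end{gather*}
where $\nu(\gamma)$ is a non-zero scalar. The matrices $xx^*$ with $x\in\cO^n$ span $\Her_n(\cO)$ over the integers of $F_p$. Hence averaging over $\mathbf n(\Her_n(\cO))$ is multiplication by
\[
\iota(X)=\begin{cases}1&\text{if $M_X$ is integral,}\\0&\text{otherwise.}\end{cases}
\]
This function depends only on $Q(X)$.

We also use the mixed model \cite{Ku,MVW}. For $y=(y_1,y_2)\in I^n\times I^n=M_{r,2n}(K_p)$, define $\hat\phi(y)\in\cS(W_0^n)$ by
\[
\hat\phi(y)(X^0)=\int_{I'^n}\phi(y_1+X^0+X')\,\psi\Big(\sum\nolimits_i(y_{2,i},x'_i)\Big)\,dX'.
\]
For $g\in G_p$ there is an invertible operator $\omega_0(g)$ on $\cS(W_0^n)$ such that
\begin{equation}\label{eq:mixed}
(\omega(g)\phi)^\wedge(y)=\omega_0(g)\hat\phi(yg),\qquad
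(\omega([a]^{-1})\phi)^\wedge(y)=|\det a|^n\hat\phi(ay).
\end{equation}
Here $|\cdot|=\prod_w|\cdot|_w$ is the modulus of $K_p$.

\subsection{A lemma on lattices}
Let $\sigma:I\to W_p$ be a $K_p$-linear section of $\ell$. Then $W_p=\sigma I\oplus I'\oplus W_\sigma$, where $W_\sigma=(\sigma I\oplus I')^\perp$ is mapped isometrically onto $W_0$ by $\pr_0$. Comparing these decompositions for two sections gives:
\begin{equation}\label{eq:sections}
\text{$N$ acts simply transitively on the sections $\sigma$ with a given $Q\circ\sigma$.}
\end{equation}
For $t\in\GL_r(K_p)$ put $L_t=[t]^{-1}L$. Its stabilizer in $N$ is $N_t=[t]^{-1}N^\circ[t]$.

\begin{lem}\label{lem:lattice}
Let $M$ be integral with $\ell(M)=t^{-1}\cO^r$. There is $u\in N$ with $M\subset uL_t$ if and only if $\pr_0(M\cap\ker\ell)\subset L_0$, and then $uL_t$ is unique. The condition always holds when $W_0$ is anisotropic.
\end{lem}

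\begin{proof}
Applying $[t]$, we may assume $t=1$. The condition is clearly necessary. It is automatic in the anisotropic case because $Q=Q\circ\pr_0$ on $\ker\ell$. Assume that it holds, and choose a section $\sigma$ with $\sigma\cO^r\subset M$. Then $M$ is contained in
\[
L_\sigma=\sigma\cO^r\oplus\{y\in\ker\ell:\ \pr_0y\in L_0,\ (y,\sigma\cO^r)\subset\fa\}.
\]
We have $L_{u\sigma}=uL_\sigma$ for $u\in N$. If $\sigma\cO^r\subset L$, then $L_\sigma=L$, since $(L_0,L_0)\subset\fa$. So $M\subset uL$ forces $uL=L_\sigma$, which proves uniqueness.

For existence it suffices, by \eqref{eq:sections}, to find an $\cO$-linear $z:\cO^r\to L'$ with $Q(x+zx)=Q(\sigma x)$. Through $B(x,y)=(x,zy)$, this amounts to finding a form $B:\cO^r\times\cO^r\to\fa$, bilinear over the integers $\cO_{F_p}$, with
\[
B(cx,y)=B(x,\bar cy)\quad(c\in\cO),\qquad B(x,x)=Q(\sigma x).
\]
Write $\cO^r=\bigoplus_i\cO e_i$ with each $e_i$ lying in a single factor $K_w^{r_w}$. Choose an $\cO_{F_p}$-linear map $\rho:\cO\to\cO_{F_p}$ with $\rho(1)=1$. Define $B(ce_i,c'e_j)$ to be $(\sigma ce_i,\sigma c'e_j)$ for $i<j$, to be $Q(\sigma e_i)\rho(\bar cc')$ for $i=j$, and to be $0$ for $i>j$. This is well defined because $Q(\sigma e_i)=0$ when $w\neq\bar w$, and it has the required properties.
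\end{proof}

Put $\Delta=M_r(\cO)\cap\GL_r(K_p)$. For $t\in\Delta$ we have
\begin{equation}\label{eq:Lt}
L_t\cap\ell^{-1}(\cO^r)\subset L.
\end{equation}
The left side is stable under $N_t$, so the uniqueness in the lemma gives $N_t\subset N^\circ$.

\subsection{The $\bU_p$-operators and the test functions}\label{sec:Up}
Let $T^+$ be the set of $t\in T\cap\Delta$ with $tU^\circ t^{-1}\subset U^\circ$. Call $(t,c)$ \emph{admissible} if $t\in T^+$, $c\in\cO\cap K_p^\times$ and $c^{-1}t\in\Delta$, and if moreover $c=1$ or $W_0$ is anisotropic. Put $t_H=[t]^{-1}$ and $\breve t=\diag(t,c1_{n-r})$. On functions invariant under $U_H^\circ$, respectively $\cU^\circ$, define
\begin{equation}\label{eq:Up}
U^H_t=\sum_{u\in U_H^\circ/t_HU_H^\circ t_H^{-1}}\omega(ut_H),\qquad
U^G_{t,c}\phi(X)=\iota(X)\sum_{v\in\cU^\circ/\breve t\,\cU^\circ\breve t^{-1}}\phi(Xv\breve t).
\end{equation}
These formulas make sense for functions with values in any ring. For complex functions, \S\ref{sec:Weil} shows that $U^G_{t,c}$ is the usual operator $\int\omega(u\,\mathbf m(\breve t))\,du$, taken over the integral points of the standard maximal unipotent subgroup, multiplied by $\nu(\breve t)^{-1}[\cU^\circ:\breve t\,\cU^\circ\breve t^{-1}]$.

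Let $Y=Y(X)$ be the left $r\times r$ block of $\ell X\in M_{r,n}(K_p)$, and put
\[
\Omega=\big\{X\in W_p^n:\ M_X\text{ is integral},\ \ \ell(M_X)=Y\cO^r\supset\cO^r,\ \ M_X\cap\ell^{-1}(\cO^r)\subset L\big\}.
\]
For a function $f$ on $M_r(K_p)$ supported in $\Delta^{-1}$, define
\[
\phi_f(X)=\one_\Omega(X)f(Y(X)).
\]
If $f$ is supported in $\GL_r(\cO)$, then $\phi_f(X)=\one_{L^n}(X)f(Y(X))$. The set $\Omega$ is stable under $N^\circ$, $H_0$ and $[\GL_r(\cO)]$, and under right multiplication by the block upper triangular matrices in $\GL_n(\cO)$.

Given a character $\kappa:T^\circ\to A^\times$, with $A$ any commutative ring, let $f_\kappa$ be supported on $\bar U^\circ T^\circ U^\circ$ with $f_\kappa(\bar vtv)=\kappa(t)$. We write $\phi_\kappa$ for $\phi_{f_\kappa}$.

\subsection{The $\bU_p$-equivariance}
When $Y$ is invertible we can write uniquely
\begin{equation}\label{eq:coord}
X=(\sigma Y,\ \sigma YZ+X_0),
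\end{equation}
with $\sigma$ a section of $\ell$, $Z\in M_{r,n-r}(K_p)$ and $\ell X_0=0$.

\begin{prop}\label{prop:equiv}
Let $f$ be supported in $\Delta^{-1}$ and let $t\in\Delta$. Let $c\in\cO\cap K_p^\times$ satisfy $c^{-1}t\in\Delta$, with $c=1$ unless $W_0$ is anisotropic. Then
\begin{align}
\label{eq:VH}\sum_{u\in N^\circ/N_t}\phi_f([t]u^{-1}X)&=\phi_{f(t\,\cdot)}(X),\\
\label{eq:VG}\iota(X)\sum_{z}\phi_f\left(X\smat{1&z\\0&1}\smat{t&0\\0&c}\right)&=\phi_{f(\cdot\,t)}(X),
\end{align}
where $z$ runs over $M_{r,n-r}(\cO)/c^{-1}tM_{r,n-r}(\cO)$.
\end{prop}

\begin{proof}
Both sides of \eqref{eq:VH} vanish unless $M_X$ is integral, $tY\in\Delta^{-1}$ and $\ell(M_X)=Y\cO^r$. Assume this, and put
\[
M_t=M_X\cap\ell^{-1}(t^{-1}\cO^r),\qquad M_1=M_X\cap\ell^{-1}(\cO^r).
\]
The left side is $f(tY)$ times the number of $u\in N^\circ/N_t$ with $M_t\subset uL_t$. The right side is $f(tY)$ if $M_1\subset L$, and $0$ otherwise. By \eqref{eq:Lt}, $M_t\subset uL_t$ implies $M_1\subset uL$ for any $u\in N$. So the number is $0$ unless $M_1\subset L$. If $M_1\subset L$, Lemma~\ref{lem:lattice} gives exactly one $u\in N/N_t$ with $M_t\subset uL_t$. Then $M_1\subset L\cap uL$, so $u\in N^\circ$ by uniqueness. This proves \eqref{eq:VH}.

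Both sides of \eqref{eq:VG} vanish unless $M_X$ is integral and $Yt\in\Delta^{-1}$. In that case $X\in\Omega$ if and only if
\[
Z\in M_{r,n-r}(\cO),\qquad\sigma\cO^r\subset L,\qquad X_0\cO^{n-r}\subset L.
\]
If $W_0$ is anisotropic, the third condition follows from the first two, by Lemma~\ref{lem:lattice} applied to $\sigma\cO^r\oplus X_0\cO^{n-r}$ and to $\sigma\cO^r$. The argument of $\phi_f$ on the left of \eqref{eq:VG} spans a submodule of $M_X$, and its coordinates \eqref{eq:coord} are
\[
\sigma,\qquad Yt,\qquad ct^{-1}(z+Z),\qquad X_0c.
\]
The third of these is integral for exactly one $z$ if $Z$ is integral, and for no $z$ otherwise. This proves \eqref{eq:VG}.
\end{proof}

\begin{thm}\label{thm:equiv}
For every character $\kappa$ and every admissible $(t,c)$ we have $U^H_t\phi_\kappa=U^G_{t,c}\phi_\kappa$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:equiv}, the two sides are $\phi_{f'}$ and $\phi_{f''}$, where
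\[
f'(Y)=\sum_{\bar u\in\bar U^\circ/t^{-1}\bar U^\circ t}f_\kappa(t\bar u^{-1}Y),\qquad
f''(Y)=\sum_{u\in U^\circ/tU^\circ t^{-1}}f_\kappa(Yut).
\]
Both functions are supported in $\bar UTU$. For $Y=\bar vsv$ in this set,
\[
t\bar u^{-1}Y=(t\bar u^{-1}\bar vt^{-1})(ts)v,\qquad Yut=\bar v(ts)(t^{-1}vut).
\]
So both sums vanish unless $\bar v\in\bar U^\circ$, $ts\in T^\circ$ and $v\in U^\circ$. In that case each has exactly one non-zero term, equal to $\kappa(ts)$.
\end{proof}

\subsection{The test functions generate}
Let $\mu=(\mu_{w,j})$ be a smooth complex character of $T$, and put $\chi=\mu|_{T^\circ}$. Let $\cD_\mu$ be the space of linear functionals $D$ on $\cS(W_p^n)$ which are invariant under $U_HH_0$ and satisfy $D\circ\omega([t]^{-1})=\mu(t)D$ for $t\in T$. It is stable under $G_p$. The second half of the next proof uses a stratification by rank, as in Kudla's computation of Jacquet modules \cite{Ku}.

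\begin{thm}\label{thm:gen}
Suppose that $W_0$ is anisotropic and that
\begin{equation}\label{eq:nonexc}
\mu_{w,j}\neq|\cdot|_w^{\,n+1-j}\qquad\text{for all $w$ and $1\leq j\leq r_w$}.
\end{equation}
If $D\in\cD_\mu$ vanishes on $\omega(g)\phi_\chi$ for all $g\in G_p$, then $D=0$.
\end{thm}

\begin{proof}
\noindent\underline{$D$ vanishes where $\ell X$ is surjective.}
The hypothesis is stable under $\GL_n(K_p)$, so it suffices to treat the open set $\cC=\{X:Y(X)\in\bar UTU\}$. Let $\Sigma\subset\cC$ consist of the $X$ for which $Y\in U$ and $\sigma x=x+zx$, with $z:I\to I'$ satisfying $\langle x,zy\rangle=\langle zx,y\rangle$. There is exactly one such $z$ for each value of $Q\circ\sigma$. By \eqref{eq:sections}, the action map $U_H[T]\times\Sigma\to\cC$ is therefore a homeomorphism. By the uniqueness of Haar measure there is an $H_0$-invariant distribution $D'$ on $\Sigma$ such that, for $\phi\in\cS(\cC)$,
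\[
D(\phi)=D'(\phi^\natural),\qquad
\phi^\natural(X)=\int_{N\times\bar U\times T}\phi(u[\bar vs]X)\,\xi(s)\,du\,d\bar v\,ds.
\]
Here $\xi$ is the product of $\mu^{-1}$ and a positive character.

For $X\in\Sigma$ let $v(X)\in\cU$ be the matrix whose first $r$ rows are $\ell X$. The pair $(v(X),Q(X))$ determines continuously $Y$, $Z$, $\sigma$, the $I'$-component of $X_0$, and the Gram matrix of $\pr_0X_0$. As $W_0$ is anisotropic, the map
\[
(v,Q):\Sigma\to\cU\times\Her_n(K_p)
\]
is proper, and by Witt's theorem its non-empty fibers are orbits of the compact group $H_0$. So it suffices to show that the push-forward $D''$ of $D'$ is zero.

By Lemma~\ref{lem:lattice}, the integral $\int_N\phi_\chi(uX)\,du$ equals $\vol(N^\circ)\iota(X)f_\chi(Y)$ if $\ell X\in M_{r,n}(\cO)$, and $0$ otherwise. Take $t\in T^+$, $\breve t=\diag(t,1)$, $v_0\in\cU$, $i\in\bZ$ and $\gamma=p^iv_0^{-1}\breve t$. The function $\phi=\phi_\chi(\cdot\,\gamma)$ is supported in $\cC$. For $X\in\Sigma$ we have
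\[
\ell([\bar vs]X\gamma)=\bar v\,(p^ist)\,(1_r,0)\,\breve t^{-1}v(X)v_0^{-1}\breve t.
\]
Since $\xi|_{T^\circ}=\chi^{-1}$, it follows that $\phi^\natural(X)$ is a non-zero constant times
\[
\one_{\breve t\,\cU^\circ\breve t^{-1}v_0}(v(X))\cdot\iota(X\gamma).
\]
Linear combinations of the $\omega(\mathbf n(b))$ multiply $\phi$ by an arbitrary locally constant function of $Q(X)$. If $Q(X)$ stays in a compact open set $C$, then $\iota(X\gamma)=1$ for $i$ large. Hence $D''$ kills $\one_{\breve t\,\cU^\circ\breve t^{-1}v_0}\otimes\one_C$ for all $t,v_0,C$. The groups $\breve t\,\cU^\circ\breve t^{-1}$ shrink to the identity, so these functions span the Schwartz space and $D''=0$.

\medskip
\noindent\underline{$D$ vanishes everywhere.}
In the mixed model, the first step says that $D$ vanishes where $y_1$ is surjective. It also applies to the translates of $D$. By \eqref{eq:mixed}, $D$ thus vanishes wherever $(yg)_1$ is surjective for some $g\in G_p$.

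This covers every surjective $y$. Indeed, one asks that a translate of the row space of $y_w$, of dimension $r_w\leq n$, meet a fixed $n$-dimensional subspace trivially. Over an algebraic closure the group acts transitively on $\mathbb P^{2n-1}$, so this is a non-empty Zariski open condition, and $G_p$ has Zariski dense image.

Suppose $D\neq0$. Fixing a suitable vector of $\cS(W_0^n)$, we get a non-zero $\bar U$-invariant distribution $D_0$ on $M_{r,2n}(K_p)$, supported on non-surjective matrices, with
\[
D_0(\varphi(t\,\cdot))=\mu(t)|\det t|^{-n}D_0(\varphi),\qquad t\in T.
\]
Order the pairs $(w,j)$ lexicographically. Stratify the non-surjective $y$ by the first pair $(w,j)$ for which row $j$ of $y_w$ is a combination of the earlier rows. Then $D_0$ induces a non-zero distribution, with the same equivariance, on the last stratum meeting its support.

This stratum is the product of $K_w^{j-1}$, which records the coefficients of the combination, and a space recording the other rows. A subgroup of $\bar U$ acts by translations on the first factor and trivially on the second. So the distribution is a Haar measure in the first variable. The $(w,j)$-entry $a$ of $T$ acts by scaling the first factor. Hence $\mu_{w,j}(a)|a|_w^{-n}=|a|_w^{1-j}$, contrary to \eqref{eq:nonexc}.
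\end{proof}

\section{Theta lifts of families on definite orthogonal and unitary groups}

\subsection{The global setting}\label{sec:global}
Let $F,K,W,H,G$ be as in the introduction, with the groups viewed over $\bQ$. If $K=F$ and $W_0=0$ we also allow $H=\SO(W)$; all the subgroups of $H_p$ used above then lie in $\SO(W_p)$. We use the standard additive character of $\bA_F$ and write $[H]=H(\bQ)\backslash H(\bA)$. Fix $\ol\bQ_p\cong\bC$ and a finite extension $E/\bQ_p$ with uniformizer $\varpi$, to be enlarged when necessary. Put
\[
\theta(\phi)(g,h)=\sum_{X\in W^n}\omega(g,h)\phi(X),\qquad
\theta(\phi,\varphi)(g)=\int_{[H]}\theta(\phi)(g,h)\varphi(h)\,dh.
\]

The form $\mathrm{Tr}_{F/\bQ}\sum_i(x_i,y_i)$ identifies the $\bQ$-vector space $W^n$ with its dual. It turns the quadratic forms $\mathrm{Tr}_{F/\bQ}\tr bQ(X)$, for $b\in\Her_n(K)$, into homogeneous differential operators with constant rational coefficients, which commute with $H$. A polynomial, or a locally $\bQ_p$-analytic function, is \emph{pluriharmonic} if these operators kill it. Since $I'$ is totally isotropic, this holds for any such function which locally depends only on $\ell X$.

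An \emph{expansion} is a function of $(\beta,\gamma)\in\Her_n(K)\times\GL_n(K_p)$. Given a Schwartz function $\phi^p$ on $W^n\otimes\bA_f^p$ and a compactly supported function $\phi_p$ on $W_p^n$, define the expansion
\begin{equation}\label{eq:vartheta}
\vartheta(\phi^p,\phi_p)(\beta,\gamma)=\sum_{X\in W^n,\ Q(X)=\beta}\phi^p(X)\phi_p(X\gamma).
\end{equation}
The sum is finite because $W$ is definite.

Let $\phi_p$ be a Schwartz function, $P$ a pluriharmonic polynomial and $\phi^\cG$ the Gaussian. Then $\theta(\phi^p\otimes\phi_p\otimes P\phi^\cG)(\cdot,1)$ is a sum of components of holomorphic vector-valued modular forms \cite{KV,How}. Up to the usual non-zero factor, its $\beta$-th Fourier coefficient at $\mathbf m(\gamma')_\infty\mathbf m(\gamma)_p$ is
\[
\sum_{Q(X)=\beta}\phi^p(X)\phi_p(X\gamma)P(X\gamma').
\]
This is a polynomial in $\gamma'$, and for $\gamma=1$ these polynomials determine the form on $G(\bR)$. The \emph{expansion of the form} is obtained by substituting $\gamma'=\gamma$, so it equals $\vartheta(\phi^p,\phi_pP)$. We use the same definition for linear combinations of such forms. Open subgroups of $\GL_n(K_p)$ are Zariski dense, so a form with zero expansion vanishes on $G(\bR)$.

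In accordance with \eqref{eq:Up}, the $\bU_p$-operators act on an expansion $a$ by
\[
(U^G_{t,c}a)(\beta,\gamma)=\sum_{v\in\cU^\circ/\breve t\,\cU^\circ\breve t^{-1}}a(\beta,\gamma v\breve t)
\]
if $x^*\beta x\in\fa$ for all $x\in\gamma\cO^n$, and by $(U^G_{t,c}a)(\beta,\gamma)=0$ otherwise.

\subsection{$p$-adic families on $H$}\label{sec:famH}
Fix a compact open subgroup $K^p\subset H(\bA_f^p)$ whose projection to some $H(\bQ_v)$ is torsion-free; this is achieved by shrinking the level. We consider two kinds of coefficients:
\begin{itemize}
\item[(H)] $A$ is a complete noetherian local $\cO_E$-algebra with finite residue field;
\item[(C)] $A$ is an affinoid $E$-algebra.
\end{itemize}
Let $\kappa:T^\circ\to A^\times$ be a continuous character. In case (C) it is locally $\bQ_p$-analytic. Let $\cA_\kappa$ be the module of functions
\[
\xi:H(\bQ)\backslash H(\bA_f)/K^pU_H^\circ H_0\longrightarrow A,\qquad \xi(h[t]^{-1})=\kappa(t)\xi(h)\quad(t\in T^\circ),
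\]
which are continuous in case (H) and locally analytic in case (C). The operators $U^H_t$ act on it through right translation.

A \emph{family} is a continuous $A$-linear map $\Phi:\cA_\kappa\to A$. We put $U^H_t\Phi=\Phi\circ U^H_t$. We call $\Phi$ an \emph{eigenfamily} if $U^H_t\Phi=\alpha(t)\Phi$ for all $t\in T^+$, where $\alpha:T\to A^\times$ is a character extending $\kappa$. Eigenfamilies are ordinary in case (H) and of finite slope in case (C).

Let $H_L$ be the stabilizer of $L$ in $H(\bQ_p)$, and put $B^\circ=U_H^\circ H_0[T^\circ]$. The set $H(\bQ)\backslash H(\bA_f)/K^p$ is a finite union of free orbits $h_iH_L$. Choose a locally analytic section $\mathsf s$ of $H_L\to H_L/B^\circ$. A family is then the same as a collection of $A$-valued measures (case (H)) or locally analytic distributions (case (C)) $\eta_i$, through
\begin{equation}\label{eq:eta}
\Phi(\xi)=\sum_i\int_{H_L/B^\circ}\xi(h_i\mathsf s(x))\,d\eta_i(x).
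\end{equation}
A \emph{point} is a continuous $\cO_E$-algebra map $\lambda$ from $A$ to a finite extension of $E$ in $\ol\bQ_p$. The $\lambda\circ\eta_i$ define a functional $\Phi_\lambda$ on $\cA_{\lambda\kappa}$, which we extend linearly to $\ol\bQ_p$.

We call $\lambda$ \emph{classical} if $\lambda\kappa(t)=\chi(t)t^k$, where $\chi$ has finite order and
\[
t^k=\prod_w\prod_{\tau:K_w\to\ol\bQ_p}\prod_{j=1}^{r_w}\tau(t_{w,j})^{k_{\tau,j}},\qquad k_{\tau,1}\geq\dots\geq k_{\tau,r_w}\geq k_{\tau,r_w+1}:=0.
\]
The weight $k$ is \emph{regular} if all these inequalities are strict. With $\det_j$ the upper left $j\times j$ minor, put
\begin{equation}\label{eq:Pk}
P_k(X)=\prod_{w,\tau,j}\tau\big(\det\nolimits_jY(X)_w\big)^{k_{\tau,j}-k_{\tau,j+1}}.
\end{equation}
This is a pluriharmonic polynomial on $W^n\otimes\ol\bQ_p=W^n\otimes\bC$, and $\lambda\circ\phi_\kappa=\phi_\chi P_k$.

Let $\cP_k$ be the representation of $H(\bC)$ generated by $P_k$. Let $\cM_k$ be the space of locally constant functions $\bff:H(\bA_f)/K^p\to\cP_k^\vee$ with $\bff(\delta h)=\delta\bff(h)$ for $\delta\in H(\bQ)$. It is an admissible representation of $H(\bQ_p)$. Each $\bff$ has the two avatars
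\[
\bff_\infty(h)=\langle\bff(h_f),h_\infty P_k\rangle,\qquad \bff_p(h_f)=\langle\bff(h_f),h_pP_k\rangle.
\]
The first is an automorphic form on $[H]$, and it determines $\bff$. Let $e_\chi$ be the projector onto the vectors fixed by $U_H^\circ H_0$ on which $[t]^{-1}$ acts by $\chi(t)$ for $t\in T^\circ$. If $\bff=e_\chi\bff$, then
\begin{equation}\label{eq:avatar}
\bff_p\in\cA_{\lambda\kappa}\otimes\ol\bQ_p,\qquad U^H_t(\bff_p)=t^k(U^H_t\bff)_p.
\end{equation}

Define $\Phi_\lambda^\cl(\bff)=\Phi_\lambda((e_\chi\bff)_p)$. For a compact open subgroup $J\subset H(\bQ_p)$ there is a unique $\varphi_{\lambda,J}$ in the finite-dimensional space $\{\ol{\bff_\infty}:\bff\in\cM_k^J\}$ such that
\begin{equation}\label{eq:spec}
\Phi_\lambda^\cl(\bff)=\int_{[H]}\bff_\infty(h)\varphi_{\lambda,J}(h)\,dh\qquad\text{for all }\bff\in\cM_k^J.
\end{equation}
Let $\pi_\lambda$ be the representation of $H(\bA)$ generated by all the $\varphi_{\lambda,J}$.

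\subsection{Families of $q$-expansions on $G$}
Let $\phi^p$ be a $K^p$-invariant Schwartz function with values in $\cO_E$. The function
\[
\theta_\kappa(\beta,\gamma):\ h\longmapsto\vartheta\big(\omega(h^p)\phi^p,\omega(h_p)\phi_\kappa\big)(\beta,\gamma)
\]
is locally a finite sum, so it belongs to $\cA_\kappa$. We define
\[
\Theta(\Phi,\phi^p)(\beta,\gamma)=\Phi\big(\theta_\kappa(\beta,\gamma)\big).
\]
This vanishes when $\beta$ has rank less than $\max_wr_w$. It is multiplied by $\kappa(t)$ when $\gamma$ is multiplied on the right by $\smat{tv&*\\0&*}\in\GL_n(\cO)$, with $t\in T^\circ$ and $v\in U^\circ$.

\begin{prop}\label{prop:qexp}
\begin{enumerate}
\item $U^G_{t,c}\Theta(\Phi,\phi^p)=\Theta(U^H_t\Phi,\phi^p)$ for all admissible $(t,c)$.
\item If $\lambda$ is classical and $J$ fixes $\phi_\chi$, then $\lambda(\Theta(\Phi,\phi^p))$ is the expansion of $\theta(\phi^p\otimes\phi_\chi\otimes P_k\phi^\cG,\varphi_{\lambda,J})$.
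\end{enumerate}
\end{prop}

\begin{proof}
Applying $U^G_{t,c}$ to $\theta_\kappa$ in the variables $(\beta,\gamma)$ replaces $\phi_\kappa$ by $U^G_{t,c}\phi_\kappa$. Applying $U^H_t$ in the variable $h$ replaces it by $U^H_t\phi_\kappa$. So (1) follows from Theorem~\ref{thm:equiv}.

For (2), define $\bff\in e_\chi\cM_k\cap\cM_k^J$ by
\[
\langle\bff(h),P\rangle=\vartheta\big(\omega(h^p)\phi^p,(\omega(h_p)\phi_\chi)\cdot P\big)(\beta,\gamma),\qquad P\in\cP_k.
\]
Then $\bff_p=\lambda\circ\theta_\kappa(\beta,\gamma)$. On the other hand, $\bff_\infty(h)$ is the value at $(\beta,\gamma)$ of the expansion of $\theta(\phi^p\otimes\phi_\chi\otimes P_k\phi^\cG)(\cdot,h)$. Now apply \eqref{eq:spec}.
\end{proof}

\subsection{$p$-adic and overconvergent families on $G$}\label{sec:Igusa}

\subsubsection{The Igusa tower}
Let $\mathfrak d$ be the different of $K$. The lattice $(\mathfrak d^{-1})^n\oplus\cO_K^n$ of row vectors is self-dual for the trace of the form defining $G$. Take its principal congruence subgroup of level $\fn\geq3$, an integer prime to $p$. The corresponding connected Shimura variety $\Sh$ is finite over a moduli space of principally polarized abelian varieties. Let $\ol\Sh$ be the normalization in $\Sh_E$ of a projective toroidal compactification of that moduli space over $\cO_E$. It carries a semi-abelian scheme $\mathsf A$ with an action of $\cO_K$.

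At a closed point of a deepest boundary stratum above the cusp $\infty$, the completed local ring of $\ol\Sh$ is a ring $R$ of series $\sum a_\beta q^\beta$. Here $a_\beta\in\cO_E$, and $\beta$ runs over the lattice points of a cone in $\Her_n(K)$. Over $R$ the scheme $\mathsf A$ is Mumford's $\mathrm{Tate}(q)$. See \cite[Chapter~IV]{FC} and \cite[Theorem~4.1.5]{MP}; no condition on $p$ is needed.

In particular, the special fiber is reduced at this point, and only one of its irreducible components passes through it. Let $\cZ$ be the completion of $\ol\Sh$ along the open set of ordinary points which lie on this component and on no other. Its special fiber is generically reduced, hence integral by normality. If $p$ is unramified in $K$, the special fiber of $\ol\Sh$ is irreducible and $\cZ$ is the whole ordinary locus.

Let $\Ig_s\to\cZ$ be the \'etale $\GL_n(\cO/p^s)$-torsor of $\cO$-linear embeddings $i:\mu_{p^s}\otimes\cO^n\to\mathsf A$. Put
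\[
\cV=\varprojlim_j\varinjlim_sH^0(\Ig_s,\cO_{\Ig_s}/p^j).
\]
Evaluating $f\in\cV$ at the points $(\mathrm{Tate}(q),i_{\rm can}\gamma)$, for $\gamma\in\GL_n(\cO)$, gives its $q$-expansions. These are all the points above $\operatorname{Spec}R/\varpi$, which dominates the integral special fiber of $\cZ$. Hence
\begin{equation}\label{eq:qprinciple}
\text{the $q$-expansion map is injective on $\cV/\varpi$, and isometric on $\cV[1/p]$.}
\end{equation}

Let $\ol\Sh_s$ be the normalization of $\ol\Sh_E$ in the finite \'etale cover of $\Sh_E$ classifying the embeddings $i$ of level $p^s$. The generic fiber of $\Ig_s$ is a quasi-compact open subspace of it, and we discard the components which this subspace does not meet. Let $\cT_s\to\ol\Sh_s$ be the vector bundle $(\Lie\mathsf A)^n$. The differential $i\mapsto di$ maps the generic fiber $\Ig$ of the full tower to the Berkovich space $\cT_s^\an$.

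An element of $\cV\hat\otimes A$, in case (C), is \emph{overconvergent} if for some $s$ it is the pull-back of an $A$-valued analytic function on a neighborhood of the image of $\Ig$ in $\cT_s^\an$. This is the description of overconvergent forms by frames close to the Hodge--Tate frames; compare \cite{AIP,GPR}.

We now recall how classical theta series fit in. Assume for the moment that $K\neq F$ or that $d$ is even. Let $\phi^p,\phi_p$ be $\cO_E$-valued Schwartz functions, with $\phi_p$ supported in $\Lambda^n$ for an integral lattice $\Lambda$. Choose $\fn$ so that the tame level group fixes $\phi^p$. The function $\phi_p$ is fixed by $\mathbf n(\Her_n(\cO))$ and by a principal congruence subgroup, hence by the level group of $\ol\Sh_s$ for some $s$. The comparison of analytic and algebraic modular forms and of their $q$-expansions (\cite[Chapter~V]{FC}, \cite{Lan}) gives the following.
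\begin{itemize}
\item[$(*)$] For every pluriharmonic polynomial $P$ over $E$ of degree at most $e$, there is a regular function on $\cT_s$, of degree at most $e+e_0$ along the fibers, whose pull-back to $\Ig$ has the $q$-expansions $\varrho(\gamma)\sum_\beta\vartheta(\phi^p,\phi_pP)(\beta,\gamma)q^\beta$.
\end{itemize}
Here $\varrho$ is a fixed character of $\GL_n(\cO)$. It is the product of $\nu$ and the algebraic character, of degree $e_0$, which gives the scalar weight $d/2$ of the Gaussian.

We call an $A$-valued expansion $a$ a \emph{$p$-adic family on $G$} if, for every $\gamma_0\in\GL_n(K)$, the series
\[
\varrho(\gamma)\sum\nolimits_\beta a(\beta,\gamma_0\gamma)\,q^{\gamma_0^*\beta\gamma_0},\qquad\gamma\in\GL_n(\cO),
\]
are the $q$-expansions of an element of $\cV\hat\otimes A$ of some tame level. We call it \emph{overconvergent} if these elements are. For theta series, passing to other tame cusps or other connected components only replaces $\phi^p$ by a translate under $G(\bA_f^p)$.

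If $K=F$ and $d$ is odd, we follow the usual convention in half-integral weight (compare \cite{Ram}). We impose these conditions after multiplying the $q$-series by that of $\vartheta(\phi'^p,\one_{\cO^n})$, formed for the space $F$ with $Q(x)=x^2$, for every $\phi'^p$.

\subsubsection{Growth of classical forms near the Igusa tower}
The next lemma is a non-archimedean analogue of the Bernstein--Walsh inequality. It rests on the Izumi--Rees theorem \cite{Re,HS}: if $v,v'$ are divisorial valuations centered at the maximal ideal of an excellent normal local domain, then $v\leq Cv'$ on that domain for some constant $C$. We write $|f|_\cB$ for the supremum of $|f|$ on $\cB$.

\begin{lem}\label{lem:BW}
Let $\cX$ be a normal projective variety over $E$ with an effective Cartier divisor $\partial$. Let $\cB$ be a finite union of strictly affinoid domains in $(\cX\smallsetminus\partial)^\an$. For each $\rho>1$ there are a neighborhood $\cN$ of $\cB$ and a constant $C$ such that
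\[
|f|_\cN\leq C\rho^e|f|_\cB\qquad\text{for all $e\geq0$ and $f\in H^0(\cX,\cO_\cX(e\partial))$.}
\]
\end{lem}

\begin{proof}
We may assume that $\cX$ is integral. By compactness it suffices to prove the inequality near each $x\in\cB$. Choose a strictly affinoid neighborhood of $x$ in $(\cX\smallsetminus\partial)^\an$. By the Gerritzen--Grauert theorem we may shrink $\cB$ to a rational subdomain $\{|g_i|\leq|g_0|\}$ of it containing $x$. The larger subdomain $\cB^+=\{|\varpi g_i|\leq|g_0|\}$ is a neighborhood of $x$. Inside it, $\cB$ is defined by $|z_i|\leq1$, where $z_i=g_i/g_0$. Below, $C$ denotes various constants independent of $e$ and $f$.

\medskip
\noindent\underline{$|f|_{\cB^+}\leq C^{e+1}|f|_\cB$.}
By Raynaud's theory there is a normal flat projective model $\mathfrak X$ of $\cX$ in which $\cB$ is the tube of an open subset of the special fiber. Thus $\cB$ contains the point $\xi$ attached to some irreducible component $\mathfrak X_0$ of the special fiber. Choose an ample $\cL$ on $\mathfrak X$ such that $\cL(-\partial)$ is generated on $\cX$ by global sections $u_1,u_2,\dots,u_l$.

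Let $S=\bigoplus_eH^0(\mathfrak X,\cL^e)$. Its localization at the homogeneous maximal ideal is an excellent normal local domain of dimension $\dim\cX+2$. Each component $\mathfrak X_i$ of the special fiber gives a valuation
\[
v_i\Big(\sum\nolimits_es_e\Big)=\min_e\big(\mathrm{ord}_{\mathfrak X_i}(s_e)+e\big)
\]
centered at that ideal. Its residue field has transcendence degree $\dim\cX+1$, so it is divisorial.

If $s\in S_e\smallsetminus\varpi S_e$, then by normality $\mathrm{ord}_{\mathfrak X_i}(s)<\mathrm{ord}_{\mathfrak X_i}(\varpi)$ for some $i$. The Izumi--Rees theorem then gives $\mathrm{ord}_{\mathfrak X_0}(s)\leq C(e+1)$. For the metric defined by $\cL$, this says that $\sup\|s\|\leq C^{e+1}\|s\|(\xi)$ for all $s\in S_e[1/p]$. Apply this to the sections $fu_i^e$. The claim follows because $\max_i\|u_i\|$ is bounded above and below on $\cB^+$.

\medskip
\noindent\underline{Interpolating between $\cB$ and $\cB^+$.}
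Let $S'_0$ be the ring of power-bounded functions on $\cB^+$. It is noetherian, as $\cB^+$ is reduced and $E$ is discretely valued. Form the graded noetherian ring $S'=S'_0[\zeta,\zeta z_1,\zeta z_2,\dots]$, with $\zeta$ a variable of degree one. The $\zeta$-power torsion of $S'/\varpi$ is killed by some $\zeta^b$. Since $S'$ has no $\varpi$-torsion, induction on $j$ shows that the $\zeta$-power torsion of $S'/\varpi^j$ is killed by $\zeta^{bj}$.

The completion of $S'_0[z_1,z_2,\dots]$ is a ring of definition of the reduced affinoid $\cB$. So there is $j_0$ such that any $f\in S'_0$ with $|f|_\cB\leq|\varpi|^{j+j_0}$ lies in $\varpi^jS'_0[z_1,z_2,\dots]$. Such an $f$ satisfies $\zeta^{bj}f\in\varpi^jS'$. Thus $\varpi^{-j}f$ is a polynomial of degree at most $bj$ in the $z_i$ over $S'_0$, and
\[
|f|\leq|\varpi|^j\max(1,|z_1|,|z_2|,\dots)^{bj}\qquad\text{on }\cB^+.
\]

Now let $f\neq0$ be as in the lemma, scaled so that $|\varpi|<|f|_{\cB^+}\leq1$. Take the largest $j\geq0$ with $|f|_\cB\leq|\varpi|^{j+j_0}$, or $j=0$ if there is none. Then $|\varpi|^j\leq C|f|_\cB$, and $j\leq C(e+1)$ by the first step. The required inequality therefore holds on $\{\max_i|z_i|<1+\varepsilon\}\subset\cB^+$ for $\varepsilon$ small.
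\end{proof}

\begin{prop}\label{prop:growth}
Fix $s\geq1$ and $\rho>1$. There are a neighborhood $\cN$ of the image of $\Ig$ in $\cT_s^\an$ and a constant $C$ such that $|f|_\cN\leq C\rho^e|f|_\Ig$ for every regular function $f$ on $\cT_s$ of degree at most $e$ along the fibers.
\end{prop}

\begin{proof}
Take a point $i$ of $\Ig$ with values in a complete algebraically closed field $\mathbf C$. The frame $di$ identifies the corresponding fiber of $\cT_s$ with $M_n(\cO)\otimes_{\bZ_p}\mathbf C$. The image of $\Ig$ meets this fiber in the points $1+p^sz$ with $z\in M_n(\cO)$.

For $h\geq0$ let $\cB_h\subset\cT_s^\an$ be the set given in each such fiber by $z\in M_n(\cO)+p^hM_n(\cO)\otimes\cO_{\mathbf C}$. Modulo $p^{s+h}$ the frame $di$ is defined over $\Ig_{s+h}$. So $\cB_h$ is the image of a bundle of polydiscs under a finite \'etale map, and it is a finite union of strictly affinoid domains.

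Choose $\bZ_p$-coordinates $z_1,z_2,\dots$ on $M_n(\cO)$. On each fiber, $f$ is a combination of products $\prod_l\binom{z_l}{e_l}$ with $\sum_le_l\leq e$, and its coefficients are bounded by $|f|_\Ig$. On $\bZ_p+p^h\cO_{\mathbf C}$ one has Amice's estimate \cite{Am}
\[
\left|\tbinom z{e'}\right|\leq\big|\lfloor e'/p^h\rfloor!\big|^{-1}\leq p^{e'/p^h}.
\]
Hence $|f|_{\cB_h}\leq p^{e/p^h}|f|_\Ig$. Choose $h$ with $p^{1/p^h}\leq\rho^{1/2}$. Then apply Lemma~\ref{lem:BW}, with $\rho^{1/2}$, to $\cB_h$, the projective completion of $\cT_s$ and its divisor at infinity.
\end{proof}

\subsubsection{Theta series with $p$-adic coefficients}

\begin{thm}\label{thm:theta}
Let $\phi^p$ be an $\cO_E$-valued Schwartz function, $\Lambda\subset W_p$ an integral lattice, and $\phi_p:\Lambda^n\to A$ a function.
\begin{enumerate}
\item In case {\rm(H)}, if $\phi_p$ is continuous, then $\vartheta(\phi^p,\phi_p)$ is a $p$-adic family on $G$.
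\item In case {\rm(C)}, if $\phi_p$ is locally analytic and pluriharmonic, then $\vartheta(\phi^p,\phi_p)$ is an overconvergent $p$-adic family on $G$.
\end{enumerate}
\end{thm}

\begin{proof}
The element $\gamma_0$ in the definition only replaces $\phi^p$ by $\phi^p(\cdot\,\gamma_0^{-1})$, so we take $\gamma_0=1$. In half-integral weight, multiplication by a unary theta series replaces $(W,\phi_p)$ by $(W\oplus F,\phi_p\otimes\one_{\cO^n})$, which preserves the hypotheses. So we may assume that $(*)$ applies.

(1) Let $\fm$ be the maximal ideal of $A$. Modulo $\fm^j$, the function $\phi_p$ is a finite $A$-linear combination of characteristic functions of compact open sets. By $(*)$ and \eqref{eq:qprinciple}, each of these gives an element of $\cV$, of a tame level depending only on $\phi^p$. We obtain elements of $\cV\otimes A/\fm^j$. They are compatible as $j$ varies, because by \eqref{eq:qprinciple} the $q$-expansion map is injective on these modules.

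(2) For $s_0$ large, on each coset $X_1+p^{s_0}\Lambda^n$ we have
\[
\phi_p(X)=\sum_{e\geq0}P_{X_1,e}(X-X_1),
\]
where $P_{X_1,e}$ is a homogeneous polynomial of degree $e$, bounded by $Cp^{-e}$ on $p^{s_0}\Lambda^n$. The operators defining pluriharmonicity are homogeneous with constant coefficients, so every term is pluriharmonic.

Choose one $s$ for which $(*)$ applies to the characteristic functions of these finitely many cosets. The terms of index $e$ then give a regular $A$-valued function $f_e$ on $\cT_s$, of degree at most $e+e_0$. By \eqref{eq:vartheta} its $q$-expansions are bounded by $Cp^{-e}$, so $|f_e|_\Ig\leq Cp^{-e}$ by \eqref{eq:qprinciple}.

Apply Proposition~\ref{prop:growth}, with $1<\rho<p$, to the coordinates of $f_e$ in an orthonormal basis of $A$ for an equivalent norm. It shows that $\sum_ef_e$ converges uniformly on $\cN$. The sum has the required $q$-expansions.
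\end{proof}

\subsection{Theta lifts of families from $H$ to $G$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:eta},
\[
\Theta(\Phi,\phi^p)=\sum_i\vartheta\big(\omega(h_i^p)\phi^p,\phi_{p,i}\big),\qquad
\phi_{p,i}(X)=\int_{H_L/B^\circ}\phi_\kappa\big(\mathsf s(x)^{-1}h_{i,p}^{-1}X\big)\,d\eta_i(x).
\]
The function $\phi_{p,i}$ is supported in $(h_{i,p}L)^n$. In case (H) it is continuous. In case (C) the integrand is locally analytic in $(x,X)$ on a compact manifold. It is pluriharmonic in $X$, because $\phi_\kappa$ locally depends only on $\ell X$. Hence $\phi_{p,i}$ is locally analytic and pluriharmonic.

By Theorem~\ref{thm:theta}, $\Theta(\Phi,\phi^p)$ is a $p$-adic family, overconvergent in case (C). The remaining assertions are Proposition~\ref{prop:qexp}.
\end{proof}

\begin{rmk}
In the setting of \cite{Liu}, pairing with a Hida family through the $p$-adic Petersson product of \cite[\S3.2.2]{Liu} gives a family $\Phi$ in our sense. Up to conventions, $\Theta(\Phi,\phi^p)$ then has the $q$-expansions of the family in \cite[Theorem~3.4.1]{Liu}. The $P$-ordinary projector used there is attached to an operator $U^G_{t,c}$ with $c=p$. Thus our results also give the specializations of that family at algebraic weights, and a criterion for its non-vanishing.
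\end{rmk}

\subsection{Non-vanishing}\label{sec:nonvan}
In this subsection $W_0$ is anisotropic and $\Phi$ is an eigenfamily with character $\alpha$. Let $\delta$ be the character of $T$ with $\delta(t)=[U_H^\circ:t_HU_H^\circ t_H^{-1}]$ on $T^+$. For a classical point $\lambda$ put
\[
\mu(t)=\lambda(\alpha(t))\,t^{-k}\,\delta(t)^{-1}.
\]
This is a smooth character extending $\chi$. We call $\lambda$ \emph{non-exceptional} if $\mu$ satisfies \eqref{eq:nonexc}. The condition at $(w,j)$ holds if $\chi_{w,j}\neq1$. It also holds if $\sum_{\tau}k_{\tau,j}$, summed over the embeddings of $K_w$, exceeds a constant depending only on $\Phi$ and $n$. Indeed $\alpha_{w,j}(p)$ is a unit of $A$, so the valuation of $\lambda(\alpha_{w,j}(p))$ is bounded independently of $\lambda$.

\begin{thm}\label{thm:crit}
Let $\lambda$ be a non-exceptional classical point. If $H=\SO(W)$, assume also that $k$ is regular. Then $\lambda(\Theta(\Phi,\phi^p))\neq0$ for some $\bZ$-valued $\phi^p$ if and only if the theta lift of $\pi_\lambda$ to $G$ is non-zero.
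\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:qexp}(2). For the other, we first show that on all of $\cM_k$
\begin{equation}\label{eq:Beq}
\Phi^\cl_\lambda\text{ is invariant under }U_HH_0,\qquad \Phi^\cl_\lambda\circ[t]^{-1}=\mu(t)\Phi^\cl_\lambda\quad(t\in T).
\end{equation}
Write $e_{U'}$ for averaging over a compact group $U'$. By \eqref{eq:avatar}, for $t\in T^+$,
\[
\mu(t)\Phi^\cl_\lambda=\Phi^\cl_\lambda\circ e_{U_H^\circ}t_He_{U_H^\circ}
=\Phi^\cl_\lambda\circ t_He_{t_H^{-1}U_H^\circ t_H}=\Phi^\cl_\lambda\circ t_H.
\]
The groups $t_H^{-1}U_H^\circ t_H$ exhaust $U_H$, and $T^+$ generates $T$. This proves \eqref{eq:Beq}.

Suppose that $\pi_\lambda$ has a non-zero lift. Moving translations onto the Schwartz function, we find $J$ and $\phi=\phi^p\otimes\phi_p\otimes\phi_\infty$ with $\theta(\phi,\varphi_{\lambda,J})\neq0$. We may take $\phi$ invariant under $K^pJ$, and $\phi_\infty$ a polynomial times $\phi^\cG$.

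By \cite{KV}, the representation $\cP_k$ of $H(\bR)$ is irreducible, and its isotypic part among such $\phi_\infty$ is $\cP_k\otimes\Theta_k$ with $\Theta_k$ irreducible under $\Lie G(\bR)$. (For $\SO(W)$ this uses that the last entries of $k$ are positive.) By Schur orthogonality, only the component of $\phi_\infty$ in $P_k\otimes\Theta_k$ contributes to the lift of $\varphi_{\lambda,J}$. This space is generated by $P_k\phi^\cG$ under $\Lie G(\bR)$. So we may take $\phi_\infty=P_k\phi^\cG$.

Fix $g$ with $\theta(\phi,\varphi_{\lambda,J})(g)\neq0$. Define an $H(\bQ_p)$-equivariant map $\cS(W_p^n)\to\cM_k$, $\phi'\mapsto\bff^{\phi'}$, by
\[
\langle\bff^{\phi'}(h),P\rangle=\theta(\phi^p\otimes\phi'\otimes P\phi^\cG)(g,h).
\]
By \eqref{eq:Beq}, the functional $D(\phi')=\Phi^\cl_\lambda(\bff^{\phi'})$ lies in $\cD_\mu$. By \eqref{eq:spec}, $D(\phi_p)\neq0$. Theorem~\ref{thm:gen} now gives $g_p\in G_p$ such that
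\[
0\neq D(\omega(g_p)\phi_\chi)=\theta(\phi^p\otimes\phi_\chi\otimes P_k\phi^\cG,\varphi_{\lambda,J'})(gg_p),
\]
where $J'$ fixes $\phi_\chi$.

By weak approximation at $p$, this automorphic form is non-zero on $G(\bR)G(\bA_f^p)$. After translating $\phi^p$ it is non-zero on $G(\bR)$. By linearity we may take $\phi^p$ to be a $K^p$-invariant characteristic function. The expansion of the form is then non-zero by \S\ref{sec:global}, and it equals $\lambda(\Theta(\Phi,\phi^p))$.
\end{proof}

The classical lift is controlled by the following consequence of known results.

\begin{lem}\label{lem:Rallis}
Let $H$ be the full isometry group and let $k$ be regular. Suppose that $2n>d$, or that $K=F$, $2n=d$ and $W$ is quasi-split at some place above $p$. An irreducible automorphic representation $\pi$ with $\pi_\infty\cong\cP_k^\vee$ has a non-zero theta lift to $G$ if and only if its local lifts at all finite places are non-zero.
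\end{lem}

\begin{proof}
Necessity is clear. By the tower property and non-vanishing in the stable range (\cite{Ra}, \cite{GQT}), we may assume that $n<d$ and that the lifts of $\pi$ to the groups of smaller rank vanish. Put $s_0=n-\frac d2+1$ if $K=F$, and $s_0=n-\frac{d-1}2$ otherwise.

We first show that the partial standard $L$-function has no zero at $s_0$. The weak transfer of $\pi$ to a general linear group has the form $\boxplus_i\Pi_i[b_i]$, with $\Pi_i$ unitary cuspidal, and it is compatible with infinitesimal characters \cite{Ar,Sh}. (The twisted weighted fundamental lemma assumed there is proved in \cite{HD}.) After absorbing the unitary splitting characters into the $\Pi_i$,
\[
L^S(s,\pi)=\prod_i\prod_{j=0}^{b_i-1}L^S\big(s+\tfrac{b_i-1}2-j,\Pi_i\big).
\]
At each archimedean place, $\Pi_i[b_i]$ contributes to the infinitesimal character a string of $b_i$ exponents with consecutive differences $1$.

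Let $d_0$ be the smallest rank of $W_0$ at a place of $F$ above $p$. Look at a real place which induces that place through $\bC\cong\ol\bQ_p$. As $k$ is regular, two exponents differing by $1$ must both come from the zero entries of the highest weight. Hence $b_i\leq\max(1,d_0-1)$ if $K=F$, and $b_i\leq\max(1,d_0)$ otherwise. Since $W_0$ is anisotropic, $d_0\leq4$ in the first case and $d_0\leq2$ in the second. Also $d_0\equiv d\pmod 2$ unless $d_0=0$.

Under our hypotheses it follows that $b_i=1$ if $s_0=1$, that $b_i\leq2$ if $s_0=\frac32$, and that $b_i\leq3$ if $s_0\geq2$. So $s_0-\frac{b_i-1}2\geq1$ in all cases, and $L^S(s,\pi)$ has no zero at $s_0$ by \cite{JS}.

By \cite[Theorem~1.2]{GQT}, when all local lifts are non-zero the complete $L$-function is holomorphic at $s_0$. Moreover, the inner product of two theta lifts is a non-zero constant times the value at $s=s_0-\frac12$ of
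\[
L_f\big(s+\tfrac12,\pi\big)\prod_{v<\infty}Z_v^*(s)\prod_{v\mid\infty}Z_v(s).
\]
Here $L_f$ is the finite part of the $L$-function, $Z_v$ is the doubling zeta integral, and $Z_v^*=Z_v/L_v$. Local $L$-factors have no zeros, so $L_f$ is holomorphic and non-zero at $s_0$.

At a finite place, $Z_v^*(s_0-\frac12)$ is non-zero for suitable data exactly when the local lift is non-zero \cite[\S11]{GQT}. At a real place the group is compact. So $Z_v$ is entire, and $Z_v(s_0-\frac12)$ is the integral of a matrix coefficient of $\omega_v$ against one of $\pi_v$. This is non-zero for suitable data because $\cP_k$ occurs in the Weil representation. Hence the inner product is non-zero for suitable data.
\end{proof}

Theorem~\ref{thm:C} follows from Theorem~\ref{thm:crit} and Lemma~\ref{lem:Rallis}, since $\pi_\lambda$ is a sum of irreducible representations with archimedean component $\cP_k^\vee$.

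\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $t\in T^+$ contracting all of $U_H$. The control theorem \cite[\S3.9]{Loe} says that, when $k$ is far enough from the walls, the locally analytic forms of $U^H_t$-slope at most a given bound are all of the form $\bff_p$. The slope of $\Phi_\lambda$ is bounded independently of $\lambda$. So for such $k$, $\Phi_\lambda\neq0$ implies $\pi_\lambda\neq0$. The classical points with $k$ large and far from the walls are Zariski dense in $\operatorname{Spec}A$. We can therefore choose a non-exceptional $\lambda$ of regular weight and a non-zero $\varphi\in\pi_\lambda$. By Theorem~\ref{thm:crit}, it suffices to show that $\varphi$ has a non-zero theta lift.

The space $[\SO(W)]$ is closed in the compact space $[\OO(W)]$, and automorphic forms are uniformly dense in the continuous functions on the latter. So there are an irreducible automorphic representation $\tilde\pi$ of $\OO(W)$ and $\tilde\varphi\in\tilde\pi$ with
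\begin{equation}\label{eq:restr}
\int_{[\SO(W)]}\ol{\tilde\varphi(h)}\,\varphi(h)\,dh\neq0.
\end{equation}
This property survives twisting by $\prod_{v\in S}\det_v$, for any set $S$ of an even number of places.

At a finite place $v$, the ranks of the first occurrences of $\tilde\pi_v$ and $\tilde\pi_v\otimes\det$ add up to $2m$ \cite{SZ}. So one of the two lifts to $\Sp(2n)$. For almost all $v$ the unramified $\tilde\pi_v$ itself lifts, as its normalized zeta integral does not vanish \cite[\S11]{GQT}. At a real place $\tilde\pi_v\cong\tilde\pi_v\otimes\det$, because $k$ is regular, and we use such a place to correct the parity of $S$. We may thus assume that all local lifts of $\tilde\pi$ are non-zero.

Let $\mathcal E$ be the span of the functions $\ol{\theta(\phi)(g,\cdot)}$ with $\phi_\infty$ a polynomial times $\phi^\cG$. It is a subrepresentation of the space of automorphic forms on $\OO(W)$, which is admissible and semisimple. Its orthogonal complement is the kernel of the theta lift. By Lemma~\ref{lem:Rallis} this kernel contains no copy of $\tilde\pi$, so $\tilde\varphi\in\mathcal E$. Now \eqref{eq:restr} shows that $\theta(\phi,\varphi)\neq0$ for some $\phi$.
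\end{proof}

\subsection{Primitivity in the stable range}

\begin{prop}\label{prop:prim}
Let $H$ be the full isometry group and let $n\geq d$. There is a $\bZ$-valued $\phi^p$ such that, for every eigenfamily $\Phi$ of tame level $K^p$ in case {\rm(H)}, the values of $\Theta(\Phi,\phi^p)$ generate the ideal $\Phi(\cA_\kappa)$ of $A$. In particular, if $\Phi$ is non-zero modulo the maximal ideal, then so is its lift.
\end{prop}

\begin{proof}
Choose representatives $g_i$ of the finite set $H(\bQ)\backslash H(\bA_f^p)/K^p$. Choose $X_i\in W^n$ spanning $W$, with distinct $\beta_i=Q(X_i)$. The maps $h\mapsto h^{-1}X_i$ on $H(\bA_f^p)$ are closed embeddings with disjoint images. So there is a $K^p$-invariant characteristic function $\phi^p$ with $\phi^p(h^{-1}X_i)=\one_{g_iK^p}(h)$ for all $i$.

Let $\bar U_H$ be the unipotent group opposite to $U_H$. For $t\in T^+$ let $\epsilon_t$ be the function on $H_p$ which is supported on $(t_H^{-1}\bar U_H^\circ t_H)B^\circ$, equals $1$ on the first factor, and transforms under $B^\circ$ like the elements of $\cA_\kappa$. Writing $h$ in the big cell, as in the proof of Theorem~\ref{thm:equiv}, gives
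\begin{equation}\label{eq:eps}
(U^H_t\epsilon_t)(h)=\epsilon_1(t_Hh).
\end{equation}
For $g\in H_p$ put
\[
\xi_{i,g,t}(h)=\sum_{x\in H(\bQ)}\one_{g_iK^p}(xh^p)\,\epsilon_t(g^{-1}xh_p).
\]
The groups $t_H^{-1}\bar U_H^\circ t_H$ shrink to the identity, so these functions span a dense submodule of $\cA_\kappa$. By \eqref{eq:eps}, $\alpha(t)\Phi(\xi_{i,g,t})=\Phi(\xi_{i,gt_H^{-1},1})$. Ideals of $A$ are closed, so the elements $\Phi(\xi_{i,g,1})$ generate $\Phi(\cA_\kappa)$.

Since $n\geq d$, there is $X^\circ\in W_p^n$ with $M_{X^\circ}=L$ whose first $r$ columns are the standard basis of $\cO^r$. We claim that $\phi_\kappa(h^{-1}X^\circ)=\epsilon_1(h)$. This is clear on the support of $\epsilon_1$. Conversely, if the left side is non-zero, then $hL=L$ and $Y=\ell h^{-1}|_I$ lies in $\bar U^\circ T^\circ U^\circ$. The section $h^{-1}Y^{-1}$ is isotropic and maps $\cO^r$ into $L$. By \eqref{eq:sections} and Lemma~\ref{lem:lattice}, it equals $u|_I$ for some $u\in N^\circ$. So $h^{-1}=u[Y]h'$, where $h'$ fixes $I$ pointwise and stabilizes $L$. Thus $h\in\bar U_H^\circ B^\circ$, which proves the claim.

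Finally, choose $\gamma\in\GL_n(K_p)$ with $X_i\gamma=gX^\circ$. By Witt's theorem, $H(\bQ)$ acts simply transitively on $\{X\in W^n:Q(X)=\beta_i\}$. Hence $\theta_\kappa(\beta_i,\gamma)=\xi_{i,g,1}$, and $\Phi(\xi_{i,g,1})$ is a value of $\Theta(\Phi,\phi^p)$.
\end{proof}

\begin{rmk}
Two questions are not settled here. The first is primitivity for $n<d$, which requires the non-vanishing modulo $p$ of periods over subgroups of $H$; for individual Yoshida lifts see \cite{HN}. The second concerns the cases $K\neq F$, $2n=d$ and $K=F$, $2n=d-1$. Theorem~\ref{thm:crit} applies to them, so a family has a non-zero lift as soon as one non-exceptional classical member does. But the classical lift is then governed by a central $L$-value, whose non-vanishing we do not prove.
\end{rmk}

\end{document}
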